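\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
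\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{Automorphisms of Mukai varieties through a trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dedieu and Manivel determined which generic Mukai varieties of genus seven
to ten have no automorphisms, by a computer-assisted analysis of conjugacy
classes. We give a short proof of their theorem. Triviality follows from one
elementary inequality between traces on a compact group, which excludes
elements of finite order directly, and infinite stabilizers after an
integration. The three exceptional groups are read off from root lattices.
In genus seven the exceptional group is $(\ZZ/2\ZZ)^4$, which corrects the
value $(\ZZ/2\ZZ)^2$ given by Dedieu and Manivel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Mukai's classification \cite{Mu89,BKM}, a complex Fano manifold of Picard
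number one, coindex three and genus $7\le g\le 10$ is a transverse linear
section of the closed orbit $M\subset\PP(V)$ of a simple group $G$, as in
the following table.

\medskip
\begin{center}
\begin{tabular}{c|ccccc|c}
$g$ & $G$ & $V$ & $n=\dim V$ & $M$ & $d=\dim M$ & $k_g$\\ \hline
$7$ & $\Spin_{10}$ & half-spin & $16$ & spinor tenfold & $10$ & $4$\\
$8$ & $\SL_6$ & $\wedge^2\CC^6$ & $15$ & $\mathrm{G}(2,6)$ & $8$ & $3$\\
$9$ & $\mathrm{Sp}_6$ & $\wedge^3_{\mathrm{prim}}\CC^6$ & $14$ & $\mathrm{LG}(3,6)$ & $6$ & $2$\\
$10$ & $G_2$ & $\fg_2$ & $14$ & $G_2/P_2$ & $5$ & $2$
\end{tabular}
\end{center}

\medskip\noindent
The variety $M$ has codimension $g-2$ and canonical bundle $\cO(2-d)$, and
its ideal is generated by quadrics. The integer $k_g$ is the least $k$ with
$k(n-k)\ge\dim G$, so it is the first codimension in which one can hope for
sections without automorphisms. Our purpose is to give a short proof of the
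main theorem of Dedieu and Manivel \cite[Theorem~1]{DM}.

\begin{theorem}\label{main}
Let $X\subset M$ be a generic linear section of codimension $k$, where
$k_g\le k\le d-3$. Then $\Aut(X)$ is trivial if and only if $k>k_g$ or
$g=10$.
\end{theorem}

\begin{coro}
A general prime Fano threefold of genus $7$, $8$, $9$ or $10$ has no
automorphism other than the identity.
\end{coro}

The same holds in genus twelve by Prokhorov's appendix to \cite{DM}, which
we do not revisit. As in \cite{DM}, Theorem~\ref{main} is reduced to a
question about subspaces. Let $\bar G\subset\PGL(V)$ be the adjoint group of
$G$. For a subspace $L\subset V$, write $\Stab(L)$ for its stabilizer in
$\bar G$, and put
\[
m=\min(\dim L,\codim L).
\]

\begin{theorem}\label{free}
If $m>k_g$, or if $g=10$ and $m=k_g$, then $\Stab(L)$ is trivial for generic
$L$.
\end{theorem}

The reduction is provided by the next statement, which goes back to Mukai
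\cite{Mu88}; see \cite[Proposition~4]{DM} and \cite[Theorem~1.1]{BKM}. We
include a proof, which needs neither Mukai bundles nor $K3$ surfaces.

\begin{prop}\label{extend}
Let $X=M\cap\PP(L)$ and $X'=M\cap\PP(L')$ be smooth transverse sections of
dimension at least three. Every isomorphism $X\to X'$ is induced by a unique
element of $\bar G$ taking $L$ to $L'$. In particular $\Aut(X)=\Stab(L)$.
\end{prop}

In the three remaining cases the groups are as follows.

\begin{theorem}\label{critical}
Let $g\le 9$, and let $L$ be generic with $m=k_g$. Then
\[
\Stab(L)\simeq
\begin{cases}
(\ZZ/2\ZZ)^4 & \text{if } g=7 \text{ or } 9,\\
\bigl(\CC^*\times(\ZZ/3\ZZ)^2\bigr)\rtimes\ZZ/2\ZZ & \text{if } g=8,
\end{cases}
\]
where in the second line $\ZZ/2\ZZ$ acts by inversion.
\end{theorem}

Since $d-3<n/2$, these three results together give Theorem~\ref{main}. For
$g=8,9$ the groups agree with \cite[Theorem~5]{DM}; genus eight was first
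studied by Piontkowski and Van de Ven \cite{PV}. For $g=7$ the group is
stated in \cite{DM} to be $(\ZZ/2\ZZ)^2$. Remark~\ref{error} locates the
oversight, which does not affect Theorem~\ref{main}.

\medskip
The proof of Theorem~\ref{free} in \cite{DM} goes through the nilpotent
orbits of $G$ and the possible coincidences between eigenvalues of semisimple
elements, bounding the fixed loci by computer. The stabilizers in
Theorems~\ref{free} and~\ref{critical} also fall within the general
classifications of \'Elashvili \cite{El}, A.~M.~Popov \cite{Po}, and
Guralnick and Lawther \cite{GL}, which rest on extensive case analysis. Our
contribution is therefore the proof, and not the list of groups.

We prove Theorem~\ref{free} without listing any conjugacy class. An element
of finite order fixing a generic $L$ can move the tangent space
$\Hom(L,V/L)$ no more than it moves the Lie algebra $\fg$ of $G$. When the
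motion is measured by the trace, the opposite strict inequality holds at every
noncentral element of a maximal compact subgroup. This is the content of
Sections~\ref{s:traces} and~\ref{s:characters}. The idea of comparing traces
on a representation and on $\fg$ is due to Andreev, Vinberg and \'Elashvili
\cite{AVE}, who used the quadratic trace forms of the Lie algebra to prove
that generic stabilizers are finite. Working on the compact group allows one
to reach the finite stabilizers too.

The last two sections use known methods. In Section~\ref{s:critical} we prove
Theorem~\ref{critical} with the graded Lie algebras of Vinberg \cite{Vi},
obtained by lifting Weyl group elements as in \cite{RLYG}. Their relevance was
announced in \cite{DM}, and the grading for genus seven is studied in depth in
\cite{LM,GEJ}. In Section~\ref{s:extend} we prove Proposition~\ref{extend} by
recovering $M$ from the normal bundle of $X$. This idea comes from the theory
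of extensions \cite{Wa}, and was applied to Mukai varieties by Ciliberto and
Dedieu \cite[\S4]{CD}.

\section{Traces and stabilizers}\label{s:traces}

\subsection{Invariant subspaces}

If $s$ acts on a vector space $U$ as a unitary operator with eigenvalues
$z_j$, we set
\[
\delta_U(s)=\dim U-\re\tr(s|U)=\sum_j(1-\re z_j).
\]
Fix a maximal compact subgroup $K\subset G$, and let
\[
c=4,\ 3,\ 2,\ \tfrac32\qquad\text{for}\qquad g=7,\ 8,\ 9,\ 10.
\]
The hypothesis of Theorem~\ref{free} is then $m>c$, and we assume it throughout
this section. All we need to know about the four representations is the
following estimate, proved in Section~\ref{s:characters}.

\begin{lemma}\label{char}
Let $s\in K$ and $t=|\tr(s|V)|$. Then
\[
\delta_\fg(s)\le c(n-c)\qquad\text{and}\qquad \delta_\fg(s)\le c(n-t).
\]
\end{lemma}

\begin{prop}\label{key}
If $s\in K$ is not central and $sL=L$, then
\[
\delta_{\Hom(L,V/L)}(s)>\delta_\fg(s).
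\]
\end{prop}

\begin{proof}
Put $\chi=\tr(s|V)$ and $\tau=\max(|\chi|,c)$. As $s$ is not a scalar on $V$,
we have $c\le\tau<n$. Let $z$ be the trace of $s$ on one of $L$, $V/L$ of
dimension $m$, and let $u=|z|\le m$. The trace of $s$ on $\Hom(L,V/L)$ has real
part $\re\bigl(\bar z(\chi-z)\bigr)\le u(\tau-u)$. By Lemma~\ref{char} it is
enough to show that
\[
F(\tau)=m(n-m)-u(\tau-u)-c(n-\tau)
\]
is positive. Now $F$ is an affine function of $\tau$. At one end,
\[
F(n)=m(n-m)-u(n-u)\ge0,
\]
because $u\le m\le n/2$. At the other end,
\[
F(c)\ge m(n-m)-c(n-c)-c^2/4>0,
\]
because $m(n-m)\ge 55,44,33,24$ while $c(n-c)+c^2/4\le 52,39,25,20$
respectively. So $F$ is positive on $[c,n)$.
\end{proof}

Let $\Gr$ be the Grassmannian of subspaces of the given dimension, and let
$T_L=\Hom(L,V/L)$ be its tangent space at $L$. We write $x\mapsto x\cdot L$
for the natural surjection $\fgl(V)\to T_L$. If $Z\subset\Gr$ is a smooth
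locally closed subvariety and $G\cdot Z$ is dense, then generic smoothness of
the equivariant map $G\times Z\to\Gr$ gives
\begin{equation}\label{span}
T_L=\fg\cdot L+T_LZ\qquad\text{for some }L\in Z.
\end{equation}

\subsection{Elements of finite order}\label{ss:finite}

A nontrivial element of finite order in $\bar G$ is conjugate to the image of
a noncentral element $s\in K$ of finite order. Let $Z$ be a component of the
fixed locus of $s$ in $\Gr$; it is a product of Grassmannians. We claim that
$G\cdot Z$ is not dense.

Otherwise \eqref{span} gives an $s$-equivariant surjection
$\fg\oplus T_LZ\to T_L$. Since $s$ acts trivially on $T_LZ$, we get
$\delta_{T_L}(s)\le\delta_\fg(s)$, contrary to Proposition~\ref{key}.

\subsection{Infinite stabilizers}\label{ss:infinite}

A point of $\Gr$ with infinite stabilizer is not stable for the Pl\"ucker
polarization. By the Hilbert--Mumford criterion \cite[Theorem~2.1]{GIT}, there
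is then a nontrivial one-parameter subgroup $\lambda$ of $G$ such that the
limit $L_0$ of this point under $\lambda(z)$, $z\to0$, has the following
property: the sum $\mu$ of the weights of $\lambda$ on $L_0$ is nonnegative.
After a conjugation, $\lambda$ maps the unit circle into $K$.

We use subscripts for the gradings defined by $\lambda$. Let $P\subset\GL(V)$
be the parabolic subgroup with Lie algebra $\fgl(V)_{\ge0}$. Our point lies in
the orbit $Z=P\cdot L_0$, since $L_0$ is its associated graded for the
filtration $V_{\ge j}$. We claim again that $G\cdot Z$ is not dense.

Suppose it is, and take $L\in Z$ as in \eqref{span}, so that
$T_L=\fg\cdot L+\fgl(V)_{\ge0}\cdot L$. Then for every $j\ge0$ the map
\[
\fg_{<-j}\longrightarrow T_L\big/\bigl(\fgl(V)_{\ge -j}\cdot L\bigr)
\]
is onto. As $P$ normalizes $\fgl(V)_{\ge-j}$, the dimension of the target is
constant along $Z$. Computing it at $L_0$ and writing $U=T_{L_0}$, we obtain
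\[
\dim U_{<-j}\le\dim\fg_{<-j}.
\]
Sum over $j\ge0$. The left side becomes the sum of the absolute values of the
negative weights of $U$, and the right side the same quantity for $\fg$. The
weights of $U$ add up to $-n\mu\le0$, and those of $\fg$ add up to $0$. Hence
\[
\|U\|\le\|\fg\|,
\]
where $\|\cdot\|$ is the sum of the absolute values of all the weights.

On the other hand, $\int_0^\infty(1-\cos jx)\,x^{-2}dx=\frac\pi2|j|$. The element
$\lambda(e^{ix})\in K$ fixes $L_0$, and is central only for a discrete set of
$x$. So Proposition~\ref{key} gives
\[
\frac\pi2\bigl(\|U\|-\|\fg\|\bigr)
=\int_0^\infty\Bigl(\delta_U\bigl(\lambda(e^{ix})\bigr)
-\delta_\fg\bigl(\lambda(e^{ix})\bigr)\Bigr)\frac{dx}{x^2}>0,
\]
a contradiction.

\subsection{Conclusion}

Up to conjugacy, $G$ has countably many elements of finite order and countably
many one-parameter subgroups. Each gives finitely many varieties $Z$, since a
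parabolic subgroup of $\GL(V)$ has finitely many orbits in $\Gr$. By
\S\ref{ss:finite} and \S\ref{ss:infinite}, the set of $L$ with
$\Stab(L)\neq1$ thus lies in a countable union of proper closed subsets of
$\Gr$. This set is constructible, so it is not dense. Theorem~\ref{free}
follows. \qed

\section{The character estimate}\label{s:characters}

We now prove Lemma~\ref{char}, writing $\delta$ for $\delta_\fg(s)$.

\subsection{Genus $8$}

Multiplying $s$ by a scalar of modulus one changes neither $\delta$ nor $t$.
So we may take $s\in\mathrm{U}_6$ with $\tr(s|\wedge^2\CC^6)=t$. Let $p$ be its
trace on $\CC^6$, and $x_1,\dots,x_6$ the real parts of its eigenvalues. Then
$\delta=36-|p|^2\le36$. By the Cauchy--Schwarz inequality,
\[
t=\tfrac12\re\bigl(p^2-\tr(s^2|\CC^6)\bigr)
\le\tfrac12(\re p)^2+3-\sum x_j^2\le 3+\tfrac13(\re p)^2.
\]
Therefore $|p|^2\ge3t-9$, that is, $\delta\le3(15-t)$.

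\subsection{Genus $10$}

We may take $s$ in the subgroup $\mathrm{SU}_3$, under which
$\fg_2=\fsl_3\oplus\CC^3\oplus(\CC^3)^*$. If $p$ is the trace of $s$ on
$\CC^3$, its trace on $V=\fg_2$ is $|p+1|^2-2\ge-2$. Hence
$\delta\le16<c(n-c)$. If $t\le2$, then also $\delta\le 16<c(n-t)$. If $t>2$,
the trace is positive and $\delta=n-t\le c(n-t)$.

\subsection{Genus $9$}

Replacing $s$ by $-s$ if necessary, we may assume $\tr(s|V)=t$. Let
$e^{\pm ia_j}$, $1\le j\le3$, be its eigenvalues on $\CC^6$. Let $e_1,e_2,e_3$
be the elementary symmetric functions of the $x_j=\cos a_j$, and let
$q=\sum x_j^2$. The eigenvalues on $V$ are the $e^{\pm ia_j}$ and the
$e^{i(\pm a_1\pm a_2\pm a_3)}$, while $\fg=S^2\CC^6$. Thus
\[
t=2e_1+8e_3,\qquad \delta=24-4(e_2+q).
\]
As $2(e_2+q)=e_1^2+q\ge 0$, we have $\delta\le24$. Moreover
$q\ge3|e_3|^{2/3}\ge3e_3$, so
\[
2(14-t)-\delta=4(1-x_1)(1-x_2)(1-x_3)+4(q-3e_3)\ge0.
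\]

\subsection{Genus $7$}

Let $e^{\pm ia_j}$, $1\le j\le5$, be the eigenvalues of $s$ on $\CC^{10}$. Put
$x_j=\cos a_j$ and $e_2=\sum_{j<l}x_jx_l$. Then $\delta=40-4e_2$. Being affine
in each variable, $e_2$ attains its minimum on $[-1,1]^5$ at a vertex, where
$2e_2=(\sum x_j)^2-5\ge-4$. Hence $\delta\le48$.

For a suitable choice of the $a_j$, the eigenvalues on $V$ are the
$e^{i(\pm a_1\pm\dots\pm a_5)/2}$ with an even number of minus signs.
Separating the first two signs from the others gives
$\tr(s|V)=AC+B\bar C$, where
\[
A=2\cos\frac{a_1+a_2}2,\qquad B=2\cos\frac{a_1-a_2}2,\qquad
C=\sum_{\text{even}}e^{i(\pm a_3\pm a_4\pm a_5)/2}.
\]
Since $|AC|\le A^2+\frac14|C|^2$, and likewise for $B$,
\[
t\le A^2+B^2+\tfrac12|C|^2=6+4x_1x_2+2(x_3x_4+x_3x_5+x_4x_5).
\]
Averaging over the permutations of the five indices yields $t\le6+e_2$, that is,
$\delta\le4(16-t)$. This completes the proof of Lemma~\ref{char}. \qed

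\section{The critical codimension}\label{s:critical}

We prove Theorem~\ref{critical}, treating together the cases $g=7,8,9$, in which
$m=4,3,2$. Since $V^*$ is the twist of $V$ by an automorphism of $G$, passing to
annihilators allows us to assume that $\dim L=m$.

\subsection{Three gradings}

Let $H$ be the adjoint group of type $E_8$, $E_7$, $F_4$ respectively, with Lie
algebra $\fh$. Let $T$ be a maximal torus, $\ft$ its Lie algebra, $W$ the Weyl
group and $Q$ the root lattice. The Chevalley involution $\sigma$ belongs to
$H$, which has no outer automorphisms. It acts on $T$ by inversion, so every
element of $T\sigma$ is an involution. We choose $w\in W$ of order $m$, and a
lift $\theta\in H$ of order $m$, as follows.
\begin{itemize}
\item For $E_8$, let $w$ be a quarter turn in each of four orthogonal coordinate
planes of the standard model. Then $w^2=-1$. Any lift $\theta$ will do, since
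$\theta^2\in T\sigma$.
\item For $E_7$, consider the subsystem $3A_2\subset E_6\subset E_7$. Let
$\theta$ be the product of the cyclic permutation matrices in the three
corresponding copies of $\SL_3$, and $w$ its class in $W$. Here we use a
Chevalley basis, so that $\sigma$ acts on each $\SL_3$ by inverse transpose. In
particular $\sigma$ commutes with $\theta$.
\item For $F_4$, let $w=-1$ and $\theta=\sigma$.
\end{itemize}
Put $\zeta=e^{2\pi i/m}$, and let $\fh_j$ be the $\zeta^j$-eigenspace of
$\theta$. Let $H_0$ be the centralizer of $\theta$ in $H$.

\begin{lemma}\label{grading}
We have $H_0/\langle\theta\rangle\simeq\PGL_m\times\bar G$, acting on
$\PP(\fh_1)$ as on $\PP(\CC^m\otimes V)$.
\end{lemma}

\begin{proof}
The group $\langle w\rangle$ acts freely on the roots; for $E_7$ this is because
no root is orthogonal to $E_6$. Each orbit contributes one dimension to $\fh_0$.
Adding $\dim\ft^w$, we find $\dim\fh_0=60$, $43$, $24$.

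By Kac's theorem \cite[\S8.6]{Kac}, an element of order $m$ of $H$ is determined
up to conjugacy by coprime labels $s_i\ge0$ on the affine Dynkin diagram with
$\sum n_is_i=m$, where the $n_i$ are the marks. Its centralizer has maximal
rank, and semisimple part given by the nodes labelled $0$. The possibilities are
as follows, with the dimension of the centralizer in parentheses:
\[
\begin{array}{ll}
E_8: & A_3D_5\ (60),\ A_7\ (64),\ A_1A_7\ (66),\ A_1D_6\ (70),\\
     & A_1E_6\ (82),\ D_7\ (92),\ E_7\ (134);\\
E_7: & A_2A_5\ (43),\ A_6\ (49),\ A_1D_5\ (49),\ D_6\ (67),\ E_6\ (79);\\
F_4: & A_1C_3\ (24),\ B_4\ (36).
\end{array}
\]
So $\theta$ is of the first type in each list, for which one node of mark $m$ is
labelled $1$ and the others $0$. Thus $\fh_0=\fsl_m\times\fg$, and $\fh_1$ is
the irreducible module whose lowest weight is the simple root at that node
(loc.\ cit.). Up to automorphisms of the factors, this is $\CC^m\otimes V$.

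Centralizers of semisimple elements in the universal cover of $H$ are connected
\cite[Theorem~8.1]{St}. Taking commutators with a lift of $\theta$ therefore
embeds $\pi_0(H_0)$ in the $m$-torsion of $\pi_1(H)$, which is trivial. So $H_0$
is connected. Its roots span a sublattice of index $m$ in the root lattice of
$H$, so its centre has order $m$ and equals $\langle\theta\rangle$.
\end{proof}

A generic $v\in\fh_1$ is an injective map $(\CC^m)^*\to V$ whose image is a
generic $L$. The stabilizer of $[v]$ in $\PGL_m\times\bar G$ projects
isomorphically onto $\Stab(L)$. Hence
\[
\Stab(L)\simeq S/\langle\theta\rangle,
\]
where $S\subset H_0$ is the stabilizer of the line $\CC v$.

\subsection{The stabilizer}

Let $\fa=\ft\cap\fh_1$. The eigenvalues of $w$ lie in $\{1,\zeta,\bar\zeta\}$.
A root vanishing on $\fa$ would vanish on its complex conjugate too, and so would
be fixed by $w$. As there is no such root, a generic $v\in\fa$ is regular. Then
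$\fh=\ft\oplus[\fh,v]$, whence $\fh_1=\fa\oplus[\fh_0,v]$. This shows that
$H_0\cdot\fa$ is dense in $\fh_1$, and we may compute $S$ for a generic $v$ in
$\fa$.

An element of $S$ normalizes the centralizer $\ft$ of $v$, and its class
$u\in W$ has $v$ as an eigenvector. Since $W$ is finite and $v$ is generic, $u$
is a scalar on all of $\fa$. This subspace is defined over $\QQ(\zeta)$, so the
scalar is a root of unity $\pm\zeta^j$ of that field. Since $v$ is regular,
$u=\pm w^j$.

For $m=2,4$ these elements form the group $\langle w\rangle$, which lifts
isomorphically to $\langle\theta\rangle\subset S$. For $m=3$ they form
$\langle w,-1\rangle$, which lifts isomorphically to
$\langle\theta,\sigma\rangle\subset S$. Finally $S\cap T=T^w$. Therefore
\[
\Stab(L)\simeq T^w\quad(g=7,9),\qquad
\Stab(L)\simeq T^w\rtimes\langle\sigma\rangle\quad(g=8).
\]

\subsection{Conclusion}

The character group of $T^w$ is $Q/(1-w)Q$. For $F_4$ it is
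$Q/2Q\simeq(\ZZ/2\ZZ)^4$. For $E_8$, the element $w$ makes $Q$ a free
$\ZZ[i]$-module of rank four, and again $Q/(1-i)Q\simeq(\ZZ/2\ZZ)^4$.

For $E_7$, let $R\subset Q$ be the root lattice of $E_6$, so that
$Q/R\simeq\ZZ$. The orthogonal projection of $Q$ to $R\otimes\QQ$ is the weight
lattice $R^*$. Hence $(1-w)Q=(1-w)R^*\subset R$. On $R^*$ we have
$(1-w)^2=-3w$, so $R^*/(1-w)R^*\simeq(\ZZ/3\ZZ)^3$. As $R$ has index three in
$R^*$, we conclude that
\[
Q/(1-w)Q\simeq\ZZ\oplus(\ZZ/3\ZZ)^2,\qquad T^w\simeq\CC^*\times(\ZZ/3\ZZ)^2.
\]
This proves Theorem~\ref{critical}. \qed

\begin{remark}\label{error}
We explain the discrepancy in genus seven, in the notation of
\cite[Theorem~22]{DM}. The last step of that proof considers an involution $t_R$
commuting in $\mathrm{SO}_{10}$ with $t_U,t_V,t_W$, and takes it to preserve
each of their four common eigenspaces $\Delta_i$ in the half-spin module.
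However, the lifts of $t_R$ and $t_U$ to $\Spin_{10}$ anticommute when
$\dim(R\cap U)$ is odd, as it is in the first of the two configurations listed
there. Then $t_R$ exchanges the $\Delta_i$ in pairs. The invariant four-planes
depend on $3+3$ parameters instead of $4$, and the inequality $4+6<12$ used to
exclude $t_R$ becomes the equality $6+6=12$.
\end{remark}

\section{Extending isomorphisms}\label{s:extend}

Let $X=M\cap\PP(L)$ be a smooth transverse section of codimension $k\le d-3$.
The Lefschetz theorem shows that $\cO_X(1)$ generates the Picard group. The
Koszul complex and Kodaira vanishing give $H^0(\cO_X(1))=L^*$.

Let $N$ be the normal bundle of $X$ in $\PP(L)$, which is also the restriction
of that of $M$ in $\PP(V)$. In terms of affine tangent spaces, the fibre of
$N(-1)$ at $x$ is
\[
L/\widehat T_xX=V/\widehat T_xM.
\]
In particular every vector of $V$ defines a section of $N(-1)$.

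\subsection{The normal bundle}

\begin{lemma}\label{N1}
The map $V\to H^0(X,N(-1))$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of $V\otimes\cO_X\to N(-1)$ is the restriction of $\widehat TM$, an
extension of $T_M(-1)$ by $\cO(-1)$. So it suffices to show that $H^0$ and $H^1$
of $T_M(-1)|_X$ vanish. By the Koszul complex, this follows from
\[
H^p(M,T_M(-l))=0\qquad\text{for }1\le l\le d-2,\quad p\in\{l-1,l\}.
\]
This group is dual to $H^{d-p}(M,\Omega^1_M(l-d+2))$. For $p\ge2$ it vanishes by
the Akizuki--Nakano theorem if $l<d-2$, and because $h^{1,2}(M)=h^{1,3}(M)=0$ if
$l=d-2$. Next, $H^0(T_M(-1))=H^0(\widehat TM)$ is a proper submodule of $V$, hence
zero. We are left with $H^1(T_M(-l))$ for $l=1,2$.

Let $\alpha$ be the simple root defining $M$, and $\omega$ the corresponding
fundamental weight. By Bott's theorem \cite{Bo}, the irreducible homogeneous bundle
of highest weight $\beta$ has $H^1\ne0$ exactly when
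\[
\beta'=\beta-(\langle\beta,\alpha^\vee\rangle+1)\alpha
\]
is dominant, and then $H^1$ has the dimension of the simple module of highest
weight $\beta'$. For $g=7,8,9$, the bundle $T_M$ is irreducible, of highest weight
$\omega_2$, $\omega_1+\omega_5$, $2\omega_1$. For $T_M(-1)$ the coefficient of
$\omega$ in $\beta'$ is $-1$. For $T_M(-2)$ we get $\beta'=\omega_2-\omega_3$,
$\omega_5-\omega_3$, $2\omega_1-2\omega_2$. None of these weights is dominant.

For $g=10$ we use the contact sequence $0\to D\to T_M\to\cO(1)\to0$, where $D$ is
irreducible of highest weight $3\omega_1-\omega_2$. For $D(-l)$ we get
$\beta'=(l-1)(\omega_2-3\omega_1)$. Thus $H^1(D(-2))=0$ and $H^1(D(-1))=\CC$. The
latter is the image of $H^0(\cO)$, since $H^0(T_M(-1))=0$. As
$H^1(\cO)=H^1(\cO(-1))=0$, we are done.
\end{proof}

\begin{lemma}\label{N2}
We have $H^0(X,N(-r))=0$ for $r\ge2$.
\end{lemma}

\begin{proof}
It is enough to treat $r=2$. Suppose that $\nu\neq0$ is a section of $N(-2)$. By
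Lemma~\ref{N1}, $L^*\nu$ is a subspace of $V$ of dimension $\dim L\ge g+2$. So
$A=L\cap L^*\nu$ has dimension at least $2(g+2)-n\ge2$.

If $q$ is a quadratic form on $L$ vanishing on $X$, then $dq$ is a section of
$N^*(2)$ and $\langle dq,\nu\rangle$ is a constant. For $v=\ell\nu\in A$ we have
$\partial_vq=\langle dq,\nu\rangle\,\ell$. So when the constant is zero, $q$ is
singular along $\PP(A)$. Thus the scheme $X$ is cut out by quadrics singular
along $\PP(A)$, together with at most one more quadric. The latter vanishes at
some point of $\PP(A)$. This point lies on $X$, and the tangent space of $X$ there
has codimension at most one. But $X$ is smooth of codimension $g-2$ in $\PP(L)$,
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{extend}}

An isomorphism $X\to X'$ preserves $\cO(1)$, so it comes from a linear isomorphism
$\varphi:L\to L'$, unique up to a scalar. This identifies the twisted normal
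bundles $N(-1)$ of $X$ and $X'$. By Lemma~\ref{N1}, the induced map on sections
is an element $\Phi\in\GL(V)$ extending $\varphi$. It is compatible with the
evaluation of sections, so $\Phi(\widehat T_xM)=\widehat T_{\varphi(x)}M$ for all
$x\in X$. In other words, $M'=\Phi^{-1}(M)$ contains $X$ and is tangent to $M$
along $X$.

Let $I$ be the ideal sheaf of $M'$ in $\PP(V)$, and $J$ that of $X$ in $M$. The
tangency means that $I\cO_M\subset J^2$. Suppose that $I\cO_M\subset J^r$ for
some $r\ge2$. The map
\[
I\longrightarrow J^r/J^{r+1}=S^r(V/L)^*\otimes\cO_X(-r)
\]
factors through $I\otimes\cO_X=N^*$, so it is zero by Lemma~\ref{N2}. By
induction, the equations of $M'$ vanish on $M$ to infinite order along $X$. Hence
$M\subset M'$, and so $M=M'$.

Thus $\Phi$ defines an automorphism of $M$. For our four varieties
$\Aut(M)=\bar G$ by Demazure's theorem \cite{De}, and existence follows. For
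uniqueness, an element of $\GL(V)$ which preserves $M$ and is the identity on $L$
acts trivially on $N(-1)$, a quotient of $L\otimes\cO_X$. By Lemma~\ref{N1} it is
the identity on $V$. \qed

\end{document}
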